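# Model checking counterfactual causality, and the exact decidability border for min-plus automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parreaux, Piribauer and Baier check counterfactual causality under the Hamming and Levenshtein distances on one given finite execution. We show that it can be checked on all executions of a system at once, finite or infinite, for arbitrary regular causes and effects. The problem is Ackermann-complete.

The problem requires comparing min-plus automata, which is undecidable in general by Krob's theorem. We determine exactly when the underlying unweighted automata make this comparison decidable. Among classes that contain the deterministic automata and are closed under disjoint union and relabelling, there is a largest decidable one, the *tame* automata. It is defined by one condition on idempotents and strictly contains the finitely ambiguous automata.

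## 1. Introduction

### 1.1 The problem

According to Lewis [19], "if $A$ had held, $B$ would have held" is true of an execution when all the most similar executions in $A$ lie in $B$. Groce et al. [13] and Parreaux, Piribauer and Baier [22] measure similarity by a distance between traces.

Words may be finite or infinite. A language is *regular* if it is the union of the languages of a finite automaton and a Büchi automaton. Three distances from [22] concern us:

- The Hamming distance $d_H$ counts differing positions. We take it to be $\infty$ on words of different lengths.
- The generalized Hamming distance $d_G$ counts differing positions up to the shorter length and adds the difference in length.
- The Levenshtein distance $d_L$ is the least number of insertions, deletions and substitutions in an alignment.

Thus $d_L\le d_G\le d_H$.

A *weighted* distance gives each substitution a cost in $\mathbb N\cup\{\infty\}$ and each insertion or deletion a positive such cost. Keeping a letter is free. The distance is *admissible* if all substitution costs are finite, and the insertion and deletion costs are either all finite or all infinite. We also call $d_G$ admissible.

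Put $d(w,A)=\min_{y\in A}d(w,y)$, with $\min\emptyset=\infty$. The counterfactual $A\mathbin{\Box\!\!\to}B$ holds on $w$ if every word of $A$ nearest to $w$ lies in $B$. Equivalently,

$$A\subseteq B\quad\text{or}\quad d(w,A\cap B)<d(w,A\setminus B).\tag{1}$$

A *flat formula* is a Boolean combination of regular languages and of counterfactuals between regular languages. *Model checking* asks whether a formula holds on every word of a regular language $R$, such as the traces of a finite system.

In [22], the effect $\Phi$ is reaching or avoiding a set $E$ of terminal states. Consider a maximal path that visits a set $C$ of states and satisfies $\Phi$. Then $C$ is a *cause* of $\Phi$ on this path if some maximal path avoids $C$, and all nearest such paths violate $\Phi$.

### 1.2 Previous results

**Counterfactuals.** Causality on one finite execution can be checked in polynomial time [22]. Finkbeiner and Siber decide model checking for temporal logics with counterfactuals [10, 11], and causes on a given lasso can be synthesized [9, 2]. These latter algorithms need an ω-regular similarity relation, such as inclusion between sets of changed positions. Counting changes is not regular: the words over $\{a,b\}$ nearer to $a^*$ than to $b^*$ form the majority language. I know of no earlier decidability result for model checking with $d_H$, $d_G$ or $d_L$.

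**Min-plus automata.** The inequality in (1) compares two min-plus automata. *Containment* ($\mathcal A\le\mathcal B$ pointwise) and *equivalence* of such automata are undecidable [16, 1]. They are decidable for finitely ambiguous and finite-valued automata [25, 14, 8]; see the survey [4]. Oka recently proved decidability for two-state automata [21]. The relaxation of containment up to affine factors is decidable for max-plus automata [5].

### 1.3 New results

"Ackermann" denotes the class $\mathbf F_\omega$, with primitive recursive reductions [23].

**Theorem 1.** For every admissible distance, model checking of flat formulas is decidable, in Ackermann. For each of $d_H,d_G,d_L$ it is Ackermann-complete. So are the questions whether $C$ is a cause of reaching $E$ on *some*, or on *every*, execution that visits $C$ and reaches $E$.

The upper bound follows from a classification of min-plus automata. The *support* of a min-plus automaton is its underlying unweighted automaton. Given a map of alphabets $h:\Gamma\to\Sigma$, the *relabelling* of an automaton has a transition $(p,a,q)$ whenever the original has $(p,h(a),q)$. Tameness is a decidable property of the support, defined in Section 2.

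**Theorem 2.**

(a) Given tame min-plus automata $\mathcal A_1,\dots,\mathcal A_m$, a regular language $R$ and a Presburger condition $\Psi$, one can decide in Ackermann whether some $w\in R$ satisfies $\Psi(\mathcal A_1(w),\dots,\mathcal A_m(w))$. One can likewise decide $\mathcal A\le\mathcal B$ for tame $\mathcal A$ and arbitrary $\mathcal B$. Both statements hold on finite words and on infinite words.

(b) Let $\mathcal N$ be any fixed automaton on finite words that is not tame. Then $\mathcal A\le\mathcal B$ is undecidable, even when $\mathcal B$ is deterministic and the support of $\mathcal A$ is a disjoint union of relabellings of $\mathcal N$.

(c) On finite words, containment and equivalence of tame automata are Ackermann-complete.

In (a), $\Psi$ consists of one Presburger formula for each choice of which values are finite.

Since $\mathcal A\le\mathcal B$ holds exactly when $\mathcal A=\min(\mathcal A,\mathcal B)$, Theorem 2 gives the following.

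**Corollary (dichotomy).** Let $\mathcal K$ be a class of automata on finite words that contains the deterministic automata and is closed under disjoint union and relabelling. Containment of min-plus automata with support in $\mathcal K$ is decidable if and only if every member of $\mathcal K$ is tame. The same holds for equivalence.

Closure under union matters here: a single two-state automaton need not be tame, yet it is covered by [21].

Neither finite substitution costs nor flatness can be dropped from Theorem 1.

**Theorem 3.** Model checking is undecidable

(a) for a single counterfactual or its negation, under any weighted distance without insertions and deletions that has both an infinite and a finite positive substitution cost;

(b) for one fixed formula with counterfactuals nested to depth two, under each of $d_H,d_G,d_L$.

**Tools.** A *vector addition system with states* (VASS) is a finite graph whose edges add integer vectors to counters that must stay nonnegative. Reachability asks for a run from the initial to the final state with all counters zero at both ends. It is in Ackermann [18] and Ackermann-hard [3, 17]. If edges also read letters, the words of these runs form a *VASS language*.

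We also use Ramsey's theorem, Dickson's lemma, Büchi's translation of monadic second-order logic (MSO) into automata, and the following two results.

- A poset, finite or infinite, whose antichains have at most $n$ elements can be partitioned into at most $n$ chains [6].
- Presburger subsets of $\mathbb N^k$ are effectively semilinear [12].

Certifying a lower bound on path costs by a potential is standard shortest-path duality [7]. The main new step, Lemma 4, shows that for tame automata a VASS can maintain such a potential.

## 2. Tame automata

An automaton has state set $Q$ and reads either finite words or, with Büchi acceptance, infinite words. A min-plus automaton $\mathcal A$ adds weights in $\mathbb N$ to transitions, to initial states and, on finite words, to accepting states. The value $\mathcal A(w)\in\mathbb N\cup\{\infty\}$ is the least total weight of an accepting run on $w$.

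On finite words we may also use integer weights. Adding one constant to all weights of all automata does not affect comparisons. By negation, max-plus automata on finite words are covered as well.

For a finite word $x$ and a word $y$, let $X$ be the set of states reached from the initial states by $x$. Let $Y$ be the set of states from which $y$ is accepted. We call $(X,Y)$ the *context* of $(x,y)$.

A nonempty finite word $u$ is a *loop* of this context if $(xu,y)$ and $(x,uy)$ also have context $(X,Y)$. This depends only on $X,Y,u$. For a loop $u$, put

$$[u]=\{(p,q)\in (X\cap Y)^2: u\text{ labels a path from }p\text{ to }q\}.$$

Reading a loop forwards maps $X$ onto $X$, and reading it backwards maps $Y$ onto $Y$. Hence $[uv]=[u][v]$, and every state of $X\cap Y$ has a successor and a predecessor under $[u]$. The relations $[u]$ form the *loop semigroup* of the context.

**Definition.** An automaton is **tame** if, in each of its loop semigroups, all idempotents $e,f$ satisfy

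$$ef=fe=f\ \Longrightarrow\ f\subseteq e .$$

Informally, interrupting the repetition of a loop may destroy connections between useful states, but may not create new ones.

The contexts and their semigroups are finite and computable, so tameness is decidable. Relabelling preserves tameness because it maps loops to loops. Disjoint union preserves it because the condition can be checked componentwise.

We write $p\,e\,q$ for $(p,q)\in e$. If $e$ is idempotent and $p\,e\,q$, then $p\,e\,s\,e\,s\,e\,q$ for some $s$. This follows from the pigeonhole principle applied to a high power of $e$.

**Uniform automata are tame.** Call an automaton *uniform* if the existence of a transition $(p,a,q)$ does not depend on $a$. Its weight may depend on $a$. Then $[u]$ depends only on $|u|$, so idempotents $[u],[v]$ satisfy $[u]=[u^{|v|}]=[v^{|u|}]=[v]$. Uniform automata can be exponentially ambiguous.

**Finitely ambiguous automata on finite words are tame.** Suppose an idempotent $e=[u]$ relates $p\ne q$. There are states $s,t$ with $s\,e\,s\,e\,p$ and $q\,e\,t\,e\,t$. If $s=t$, then $p\,e\,p$ and $q\,e\,q$. In either case $e$ relates two distinct states that both have self-loops, so $xu^ny$ has at least $n$ accepting runs. Under finite ambiguity, therefore, every idempotent is the identity.

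**A non-example.** The usual two-state automaton for $\{a,b\}^*a\{a,b\}^*$, which guesses an occurrence of $a$, is not tame. Take $x=y=a$, $e=[b]$ and $f=[a]$.

## 3. Labelling the run graph

Let $w$ be accepted. Position $i$ splits $w$ after $i$ letters and has a context $(X_i,Y_i)$. The *run graph* has layers

$$V_i=\{(i,q):q\in X_i\cap Y_i\},$$

which are empty beyond the end of $w$. Its edges are the transitions on the letters of $w$ between consecutive layers. Any run prefix that ends in a node lies entirely in this graph.

Let $M(i,j)$ relate $p$ to $q$ when there is a path from $(i,p)$ to $(j,q)$. If $i<j$ have the same context, then $M(i,j)$ belongs to its loop semigroup.

**Lemma 4.** For a tame automaton one can compute a finite set $\Lambda$ and a number $T$ such that every run graph has a labelling of its nodes by sets $\varphi(\alpha)\subseteq\Lambda$ with these properties:

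1. $\varphi(\alpha)\subseteq\varphi(\beta)$ for every edge $\alpha\to\beta$.
2. If $i\ge T$, $\alpha,\beta\in V_i\cup V_{i+1}$ and $\varphi(\alpha)\subseteq\varphi(\beta)$, then every ancestor of $\alpha$ in $V_{i-T}$ is an ancestor of $\beta$.

*Proof.* By Ramsey's theorem there is a number $\ell$, depending only on $|Q|$, such that any $\ell$ positions include $i<j<k$ with the same context and $M(i,j)=M(j,k)=M(i,k)$. This relation is idempotent.

Let window $s$ consist of the positions $s\ell,\dots,(s+1)\ell-1$. In each complete window choose $i_s<j_s$ with the same context and with $M(i_s,j_s)$ idempotent. The *type* of $s$ consists of this context, this idempotent, and $s\bmod 3$.

For windows $s<t$ of the same type, with idempotent $e$, put $g_{st}=M(i_s,j_t)$. Then $eg_{st}=g_{st}e=g_{st}$. For $s<t<r$ of that type,

$$g_{st}\,g_{tr}=M(i_s,i_t)\,e\,e\,M(j_t,j_r)=g_{sr}.$$

Write $s\sqsubset t$ if $s<t$ have the same type and $g_{st}\subseteq e$. The displayed identity and $ee=e$ make $\sqsubset$ a strict partial order.

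Its antichains have bounded size. Indeed, by Ramsey's theorem any sufficiently large set of windows contains $s<t<r$ of one type with $g_{st}=g_{tr}=g_{sr}$. Then $g_{st}$ is idempotent, so tameness gives $s\sqsubset t$. By Dilworth's theorem the windows can be partitioned into at most $n_0$ chains, with $n_0$ computable from $|Q|$.

Let $\Lambda=\{1,\dots,n_0\}\times Q$ and $T=2\ell$. Put $(\gamma,p)$ in $\varphi(\alpha)$ if $\alpha$ is reachable from a node $(i_s,p)$ with $s$ in chain $\gamma$. Property 1 is immediate.

For property 2, let $s=\lfloor i/\ell\rfloor-1$, and let $\gamma$ be its chain. Then $i-T\le i_s<j_s<i$. Later windows of $\gamma$ have index at least $s+3$, so they start after position $i+1$.

Take a path from $\xi\in V_{i-T}$ to $\alpha$. It passes through some node $(i_s,p)$, so $(\gamma,p)\in\varphi(\alpha)\subseteq\varphi(\beta)$. Hence there is a path from $(i_t,p)$ to $\beta$ for some $t\le s$ in $\gamma$. This path passes through some $(j_s,q)$, and

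$$(p,q)\in M(i_t,j_s)\subseteq M(i_s,j_s),$$

because $t=s$ or $t\sqsubset s$. So there is a path from $\xi$ through $(i_s,p)$ and $(j_s,q)$ to $\beta$. ∎

Now add weights, all at most $W$, and put $K=(T+1)W$. Let $\mathrm{val}(\alpha)$ be the least cost of a run prefix ending in $\alpha$. Then

$$\alpha,\beta\in V_i\cup V_{i+1},\quad\varphi(\alpha)\subseteq\varphi(\beta)\quad\Longrightarrow\quad \mathrm{val}(\beta)\le \mathrm{val}(\alpha)+K.\tag{2}$$

For $i<T$ we simply have $\mathrm{val}(\beta)\le K$. For $i\ge T$, follow a cheapest path to $\alpha$ as far as layer $i-T$, and then reach $\beta$ in at most $T+1$ steps.

## 4. Decidability: proof of Theorem 2(a)

The condition $\mathcal A(w)<\infty$ is regular. On infinite words it says that some accepting run has only finitely many nonzero weights. By splitting $R$ into cases and discarding automata with value $\infty$, we may assume that all values are finite on $R$.

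### 4.1 A VASS that maintains a potential

Our machine has a finite control and registers in $\mathbb N$, updated by adding constants. A fixed set of register pairs $(r,r')$ is *monitored*: $r\ge r'$ must hold at all times. For monitored pairs only, transitions may test $r-r'\ge c$ for a constant $c$.

Such a machine is a VASS. Keep each monitored difference in an extra counter, and perform a test with $c>0$ by subtracting $c$ and adding it back.

For one tame automaton, the registers are $k$ and $r_\pi$ for $\pi\subseteq\Lambda$. The pair $(r_\pi,r_{\pi'})$ is monitored whenever $\pi\subseteq\pi'$. At position $i$ the control stores

- the set of states in $V_i$;
- a label $\varphi(\alpha)\subseteq\Lambda$ and an offset $o(\alpha)\in\{0,\dots,K\}$ for each $\alpha\in V_i$;
- a distinguished node $\alpha_i\in V_i$.

The *potential* of a node is $\mathrm{pot}(\alpha)=r_{\varphi(\alpha)}-o(\alpha)$. There are three kinds of move.

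**Start.** Guess $V_0$, its labels and $\alpha_0$. Set every $r_\pi$ to $K$, set $o(\alpha)=K-\mathrm{val}(\alpha)$, and set $k=\mathrm{val}(\alpha_0)$. On $V_0$, val is just the initial weight.

**Silent move.** Add $-1$, $0$ or $1$ to each $r_\pi$, and add the same amount to the offsets of the nodes labelled $\pi$. Offsets must stay in range. Potentials do not change.

**Reading a letter.** Guess the next layer, its labels and offsets, and an edge $\alpha_i\to\alpha_{i+1}$. Add the weight of that edge to $k$, and leave the $r_\pi$ unchanged. For every edge $\alpha\to\beta$ between the two layers, of weight $c$, require

$$\varphi(\alpha)\subseteq\varphi(\beta)\quad\text{and}\quad r_{\varphi(\alpha)}-r_{\varphi(\beta)}\ge o(\alpha)-o(\beta)-c .$$

This tests a monitored pair, and it says that $\mathrm{pot}(\beta)\le\mathrm{pot}(\alpha)+c$.

Correctness of the guessed layers is an MSO property of the annotated word. A finite or Büchi *checking automaton* runs in parallel and verifies this property together with $w\in R$.

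**Soundness.** In any computation with correct layers, induction along cheapest paths gives $\mathrm{pot}\le\mathrm{val}$ on all nodes. Also $k\ge\mathrm{val}(\alpha_i)$.

**The exact computation.** There is a computation with $\mathrm{pot}=\mathrm{val}$ throughout, whatever distinguished path is chosen. Use the labels of Lemma 4. Let $H_i$ be the largest value of val on the layers up to $i+1$. Read letter $i+1$ with the register values

$$r^i_\pi=K+\min\big(\{H_i\}\cup\{\mathrm{val}(\alpha):\alpha\in V_i\cup V_{i+1},\ \varphi(\alpha)\subseteq\pi\}\big).$$

These satisfy the monitored inequalities. By (2), each $\beta\in V_i\cup V_{i+1}$ has

$$0\le r^i_{\varphi(\beta)}-\mathrm{val}(\beta)\le K.$$

Take this difference as the offset. Then $\mathrm{pot}=\mathrm{val}$, and all edge tests pass.

It remains to pass silently from $r^{i-1}$ to $r^i$, where $r^{-1}_\pi=K$. At each step, move every register that has not reached its target one unit towards it. After $t$ steps, $r_\pi$ is the median of

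$$r^{i-1}_\pi-t,\qquad r^i_\pi,\qquad r^{i-1}_\pi+t.$$

The median is monotone in its arguments, so the monitored inequalities persist. The offsets of $V_i$ are in range at both ends and move monotonically, so they stay in range.

For $m$ automata, run $m$ such machines in parallel on separate registers.

### 4.2 Finite words

Let $n=|w|$, let $\mathrm{fin}$ denote final weights, and put $k'=k+\mathrm{fin}(\alpha_n)$ for each automaton. At the end, require

$$\mathrm{pot}(\alpha)+\mathrm{fin}(\alpha)\ge k'\quad\text{for all }\alpha\in V_n,$$

and require that the $m$ values $k'$ satisfy $\Psi$.

By soundness, the displayed test forces $k'=\mathcal A(w)$. The exact computation along a cheapest accepting run passes it.

For each control state, the whole test is a Presburger condition on the counters, so it defines a semilinear set. The VASS chooses one linear component, subtracts its base vector, subtracts its periods any number of times, and must end with all counters zero. Hence the words sought in Theorem 2(a) form, effectively, a VASS language.

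### 4.3 Infinite words

Call a node *free* if it has an accepting continuation of cost $0$. Every free node satisfies $\mathrm{val}(\alpha)\ge\mathcal A(w)$. A cheapest run has finitely many nonzero weights, so all its sufficiently late nodes are free and attain equality. Freeness is MSO-definable. We let the machine guess the free nodes and the checking automaton verify them.

Fix a set $U$ of labels for each automaton; the algorithm tries all choices. At a guessed position $N$, the machine checks that each $\alpha_N$ is free and that the $m$ values $k$ satisfy $\Psi$. It then enters a second phase, which differs from the first as follows:

- The distinguished path is dropped and $k$ is frozen.
- The pairs $(r_\pi,k)$ for $\pi\in U$ are monitored as well.
- Before each letter, every free node $\alpha$ of the current layer must satisfy $\varphi(\alpha)\in U$ and $r_{\varphi(\alpha)}-k\ge o(\alpha)$. The latter says $\mathrm{pot}(\alpha)\ge k$.

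In an accepting computation, $k\ge\mathrm{val}(\alpha_N)\ge\mathcal A(w)$. All late free nodes have $\mathrm{val}\ge k$, so $k=\mathcal A(w)$.

Conversely, take the exact computation along a cheapest run. Let $U$ be the set of labels of free nodes, and for each $\pi\in U$ pick a free node $\beta_\pi$ with label $\pi$. Choose $N$ beyond all these nodes and so large that $\alpha_N$ is free with $k=\mathcal A(w)$. One $N$ works for all $m$ automata.

The tests $\mathrm{pot}(\alpha)\ge k$ pass. Registers move monotonically between letters, so it remains to show that $r^i_\pi\ge k$ for $\pi\in U$ and $i\ge N-1$.

First, $H_i\ge\mathrm{val}(\beta_\pi)\ge k$. Next, let $\alpha\in V_i\cup V_{i+1}$ have $\varphi(\alpha)\subseteq\pi$. A cheapest path to $\alpha$ meets the layer of $\beta_\pi$ in a node $\alpha'$ with $\varphi(\alpha')\subseteq\pi$. By (2),

$$k\le\mathrm{val}(\beta_\pi)\le\mathrm{val}(\alpha')+K\le\mathrm{val}(\alpha)+K.$$

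Hence $r^i_\pi\ge k$.

**Reduction to reachability.** Simulate the second phase on fresh counters. The relation between the old counters and the initial values of the fresh ones, including the test $\Psi$, is Presburger. Implement it as in Section 4.2, subtracting from the old counters while adding to the fresh ones. The old counters are never touched again, so requiring them to be zero at the very end enforces the relation.

The second phase must infinitely often read a letter that takes the checking automaton into an accepting state. By Dickson's lemma and monotonicity of VASS, this is possible exactly when some finite computation has two such moments with the same control state and with counter vectors $\mathbf x\le\mathbf x'$, in that order.

To test this, keep two copies of the fresh counters. At the first moment, freeze one copy and remember the control state. At the second moment, allow the copies to be decremented together, and the unfrozen copy to be decremented alone. All counters can reach zero exactly when $\mathbf x\le\mathbf x'$.

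### 4.4 Complexity and containment

All these constructions are primitive recursive, so the Ackermann bound follows from [18].

A counterexample to $\mathcal A\le\mathcal B$ is an accepting run of $\mathcal B$ whose cost is less than the value of $\mathcal A$ on its label. Check the empty word directly. Otherwise, take the transitions of $\mathcal B$ as letters.

The accepting runs with a given first state, and on finite words a given last state, form a regular language. Their cost is computed by a one-state automaton, which is tame. The relabelling of $\mathcal A$ is tame too, so the first statement applies. ∎

## 5. Undecidability: proof of Theorem 2(b)

We show that every violation of tameness yields a zero test. Using cheap runs to expose faulty counter computations goes back to [1].

Fix a context $(X,Y)$, given by words $x,y$, and put $V=X\cap Y$. Fix loops $u,v$ such that $e=[u]$ and $f=[v]$ are idempotent, $ef=fe=f$, and $f\not\subseteq e$. Taking powers, assume $|u|=|v|$.

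Call $p\in V$ *stable* if $p\,e\,p$, and *persistent* if in addition $p\,f\,p$. Let $S$ be the identity relation on stable states. Then $e=eSe$, and so

$$f=efe=eSfSe,\qquad f=fef=fSf.$$

Iterating the second identity and using the pigeonhole principle, every pair $(p,q)\in f$ factors as $p\,f\,s\,f\,q$ with $s$ persistent.

We will prove it undecidable whether $\mathcal A(w)\ge0$ for some $w$ in a given regular language. This question is invariant under reversal, so we may reverse $\mathcal N$.

**Lemma 5.** After possibly reversing $\mathcal N$, there are a persistent $p$ and a stable $q$ with $(p,q)\in f\setminus e$ such that one of the following holds:

(A) $q\,f\,t$ and $p\,e\,t$ for some persistent $t$;

(B) $q$ is persistent and $(q,p)\notin e$.

*Proof.* Since $f=eSfSe$ and $e$ is transitive, some pair of stable states lies in $f\setminus e$. Factor it through a persistent state. One of the two halves is not in $e$. Reversing if it is the first half, we obtain $(p,q)\in f\setminus e$ with $p$ persistent and $q$ stable.

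The state $q$ has an $f$-successor, hence a persistent one, $t$. If $p\,e\,t$, then (A) holds. Otherwise replace $q$ by $t$. If now $q\,e\,p$, then $q\,f\,p$, and (A) holds with $t=p$. Otherwise (B) holds. ∎

Consider a sequence of instructions $\sigma_1,\dots,\sigma_n\in\{+1,-1,0,\#\}$ for one integer counter that starts at zero. The symbol $\#$ stands for a zero test. The tests cut the sequence into possibly empty segments, with sums $D_1,\dots,D_m$.

Associate to the sequence the word $xw_1\cdots w_ny$, where $w_i=v$ if $\sigma_i=\#$ and $w_i=u$ otherwise. At the block boundaries, the accepting runs visit exactly the sequences $q_0,\dots,q_n\in V$ with $(q_{i-1},q_i)\in[w_i]$.

For $G\subseteq V$, let $\mathrm{cost}_G$ charge $-\sigma_i$ for each numerical instruction with $q_{i-1}\in G$. Write $G_s=\{s':s\,e\,s'\}$. We use four costs:

$$\mathrm{cost}_V,\qquad -\mathrm{cost}_V,\qquad \mathrm{cost}_{G_p},\qquad \mathrm{cost}_{G_q}.$$

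**Lemma 6.** If the counter is never negative and all $D_i=0$, then all four costs are nonnegative on every accepting run. Conversely, if all four are nonnegative on every accepting run, then all $D_i=0$.

*Proof.* The first two costs are both nonnegative exactly when $\sum D_i=0$.

The sets $G_s$ are closed under $e$-successors. Within a segment, a run is therefore charged on a suffix of the segment. If all $D_i=0$, the charge equals the counter value at the start of that suffix. This proves the first claim.

For the converse, we know that $\sum D_i=0$.

In case (A), we have $p,t\in G_p$ and $q\notin G_p$. Take the run that stays in $p$ before segment $i$, in $q$ during it, and in $t$ afterwards. Its $\mathrm{cost}_{G_p}$ is $-\sum_{j\ne i}D_j=D_i$. So all $D_i\ge0$, and hence all vanish.

In case (B), we have $p\in G_p\setminus G_q$ and $q\in G_q\setminus G_p$. Take the run that stays in $p$ through segment $i$ and in $q$ afterwards. Its last two costs are $-(D_1+\dots+D_i)$ and $D_1+\dots+D_i$. So all partial sums vanish. ∎

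It is undecidable whether a counter machine has a run from its initial to its final state with all counters zero at both ends [20].

We may assume that runs over $\mathbb Z$ that respect the zero tests never become negative. To arrange this, add an auxiliary counter. After each decrement of an original counter, insert the following:

1. a loop moving units from that counter to the auxiliary counter;
2. a zero test of that counter;
3. a loop moving units back;
4. a zero test of the auxiliary counter.

Let $\Gamma$ have a letter for each position of $x$, for each position of $y$, and for each pair consisting of a machine edge and a position in $u$. Encode a control path by the letters for $x$, one block per edge, and the letters for $y$. The encodings of paths from the initial to the final state form a regular language $R$.

For each counter $j$, a letter-to-letter map $h_j$ sends an encoding to the word associated with the instructions for $j$. The first letter of a block determines its instruction, so the four costs are weightings of the relabelling of $\mathcal N$ by $h_j$. Let $\mathcal A$ be the disjoint union of all these weighted automata.

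By Lemma 6, some $w\in R$ has $\mathcal A(w)\ge0$ exactly when the machine has a run. Let $\mathcal B$ be deterministic, with value $-1$ on $R$ and $\infty$ elsewhere. Then $\mathcal A\le\mathcal B$ exactly when there is no run. ∎

**Proof of Theorem 2(c).** The upper bound is part (a). For hardness, take the edges of a VASS as letters. For each counter, a uniform two-state automaton computes the least prefix sum, and a one-state automaton computes minus the total sum.

Let $\mathcal A$ be the union of these automata. A control path from the initial to the final state witnesses reachability exactly when $\mathcal A$ is nonnegative on it. Take $\mathcal B$ as above, with $R$ the set of these paths. All of $\mathcal A$, $\mathcal B$ and $\min(\mathcal A,\mathcal B)$ are tame, so both problems are hard. ∎

## 6. Counterfactuals: proof of Theorem 1

### 6.1 Upper bound

The following construction is classical [24]. What matters here is that its result is uniform.

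**Lemma 7.** For admissible $d$ and regular $A$, the function $d(\cdot,A)$ is computed by a uniform min-plus automaton, both on finite and on infinite words.

*Proof.* Finite and infinite words are at distance $\infty$, so the two cases are separate. Take an automaton for the relevant part of $A$.

An alignment of a nonempty word $a_1a_2\cdots$ with $y$ amounts to a factorization $y=u_1u_2\cdots$ together with alignments of each $a_i$ with $u_i$. Give $(p,a,q)$ the weight

$$\min\{d(a,u):u\text{ labels a path from }p\text{ to }q\},$$

and omit the transition if this is infinite. By admissibility, finiteness of $d(a,u)$ does not depend on $a$.

On finite words, give $q$ the final weight $\min\{d(\varepsilon,u):u\text{ is accepted from }q\}$, and make $q$ accepting if this is finite.

On infinite words, add a bit to each state. For transitions into a state with bit $1$, restrict the minimum to nonempty paths through an accepting state. The states with bit $1$ are accepting.

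The distance $d_G$ equals $d_H$ on infinite words. On finite words, use the Hamming transitions, and let the final weight of $q$ be the length of a shortest word accepted from $q$. Add an accepting sink that is entered from the original accepting states. Entering the sink and looping in it cost $1$ on every letter. ∎

By (1), each counterfactual in a flat formula is either trivially true or an inequality between two tame automata. Split $R$ according to the truth values of the regular atoms and apply Theorem 2(a).

For causes in the sense of [22], let $A$ and $B$ be the trace sets of the maximal paths that avoid $C$ and respectively violate or satisfy $\Phi$. Both are regular. Then $C$ is a cause on a path with trace $w$ exactly when $B=\emptyset\ne A$ or $d(w,A)<d(w,B)$. Theorem 2(a) applies again.

### 6.2 Lower bound

Let $d$ be any of $d_H,d_G,d_L$. Write $\mathrm{lcs}(w,B)$ for the length of a longest subsequence of $w$ that lies in $B$.

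**Lemma 8.** If $B$ is a nonempty finite union of languages $x_1^*\cdots x_r^*$, with $r\ge 1$ and letters $x_i$, then $d(w,B)=|w|-\mathrm{lcs}(w,B)$ for all finite $w$.

*Proof.* The language $B$ is closed under subsequences. So in an alignment of $w$ with a word of $B$, the unchanged letters form a word of $B$. Every other letter of $w$ costs $1$. This gives the lower bound for $d_L$.

Conversely, keep a longest subsequence in $B$. Overwrite each other position with the preceding kept letter, or with the first kept letter if none precedes it. If nothing is kept, use $x_1$ throughout. The result lies in $B$, which gives the upper bound for $d_H$. ∎

Take a VASS of dimension $m$ with distinct initial and final states. By splitting edges, assume its updates lie in $\{-1,0,1\}^m$. Encode an edge by $c\,x_1\cdots x_m$, where $x_j$ is $a_ja_j$, $a_jb_j$ or $b_jb_j$ according as the $j$th update is $1$, $0$ or $-1$. Let $R_0$ be the regular set of encodings of control paths from the initial to the final state. Put

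$$A_0=c^*,\qquad B_0=\bigcup_j b_j^*a_j^*,\qquad \mathrm{bal}_j(u)=|u|_{a_j}-|u|_{b_j}.$$

Let $w\in R_0$ encode $n$ edges. At the end of each edge, $\mathrm{bal}_j$ is twice counter $j$. Inside an edge it never falls below both of its end values. So the path witnesses reachability exactly when each $\mathrm{bal}_j$ is nonnegative on all prefixes and zero on $w$. Call such $w$ *valid*.

Since $|w|_{a_j}+|w|_{b_j}=2n$,

$$\mathrm{lcs}(w,b_j^*a_j^*)=\max_{w=uv}\big(|u|_{b_j}+|v|_{a_j}\big)=n+\max_{w=uv}\big(\tfrac12\mathrm{bal}_j(w)-\mathrm{bal}_j(u)\big).$$

Taking $u=\varepsilon$ and $u=w$ shows that this is at least $n+\frac12|\mathrm{bal}_j(w)|$. Hence $\mathrm{lcs}(w,B_0)\ge n$, with equality exactly when $w$ is valid. Also $\mathrm{lcs}(w,A_0)=n$. By Lemma 8,

$$w\text{ is valid}\iff d(cw,A_0)<d(cw,B_0)\iff d(w,B_0)\not<d(w,A_0).\tag{3}$$

Write $A\prec B$ for the counterfactual $(A\cup B)\mathbin{\Box\!\!\to}\neg B$. For nonempty $B$, it holds on $w$ exactly when $d(w,A)<d(w,B)$. So $B_0\prec A_0$ holds on all of $R_0$ exactly when the VASS instance is negative.

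For causes, start from regular languages $R,A,B$ of finite words with $\varepsilon\notin R$. Build a system with an initial state labelled $\vdash$, followed by three disjoint parts whose finite maximal paths have the trace sets ${\vdash}R{\dashv}$, ${\vdash}A{\dashv}$ and ${\vdash}B{\dashv}$. Let $C$ be the set of nonterminal states of the first part. Let $E$ be the set of terminal states of the first and third parts.

Infinite paths are infinitely far from finite ones, and the end markers do not affect the proof of Lemma 8. By (3):

- For $(R,A,B)=(cR_0,A_0,B_0)$, the set $C$ is a cause on some execution through $C$ to $E$ exactly when the instance is positive.
- For $(R,A,B)=(R_0,B_0,A_0)$, it is a cause on every such execution exactly when the instance is negative. ∎

## 7. Limits: proof of Theorem 3

View a two-counter machine as a VASS with $m=2$ in which some edges with zero update are zero tests. Assume every path starts with a test. Use the encoding of Section 6.2, and append two new letters $g\,z_j$ to each test of counter $j$. These letters do not affect (3).

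Let $x=cw$, where $w$ encodes a path of $n$ edges. The path is a run of the machine exactly when $w$ is valid and $\mathrm{bal}_j(u)=0$ for every factorization $x=uz_jv$.

**(a) An infinite substitution cost.** Suppose substituting $1$ for $0$ has finite cost $\kappa>0$, while substituting $\xi'$ for $\xi$ has infinite cost.

Encode each letter $\tau$ by a block $\mathrm{enc}(\tau)$ that has one slot for each letter and two extra slots. Slot $\sigma$ holds $1$ if $\sigma=\tau$, and $0$ otherwise. Extra slot $j$ holds $\xi'$ if $\tau=z_j$, and $\xi$ otherwise.

Let $L_\sigma$ be the set of all blocks with $1$ in slot $\sigma$. Let $Z_j$ be the set of blocks in $L_c$ with $\xi'$ in extra slot $j$. Then:

- $d(\mathrm{enc}(\tau),L_\sigma)$ is $0$ if $\tau=\sigma$, and $\kappa$ otherwise;
- $d(\mathrm{enc}(\tau),Z_j)$ is $\kappa$ if $\tau=z_j$, and $\infty$ otherwise.

Put

$$A'=L_c^*,\qquad B'=\bigcup_j\big(L_{b_j}^*L_{a_j}^*\ \cup\ L_{a_j}^*Z_jL_{b_j}^*\big).$$

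Then $A'\prec B'$ holds on $\mathrm{enc}(x)$ exactly when $\mathrm{lcs}(x,B_0)\le n$ and $|u|_{a_j}+|v|_{b_j}\le n$ for every factorization $x=uz_jv$.

The first condition says that $w$ is valid. Given this, $|u|_{a_j}+|v|_{b_j}=n+\mathrm{bal}_j(u)$, so the second says that all tests succeed. Model checking $\neg(A'\prec B')$ on the encoded paths is therefore undecidable.

**(b) Nesting.** Add letters $\mu_1,\mu_2$, and let $\Sigma$ be the resulting alphabet. Put

$$\theta=\Big(c^*\prec\bigcup_j b_j^*\mu_j^*a_j^*\Big),\qquad J=\bigcup_j\Sigma^*\mu_jz_j\Sigma^*.$$

The word $x$ contains no $\mu_j$, so $\theta$ holds on $x$ exactly when $w$ is valid. Assume that it is.

We have $d(x,J)=1$. Each nearest word $x'$ arises at a factorization $x=uz_jv$, either by replacing the final $g$ of $u$ with $\mu_j$ or by inserting $\mu_j$ after $u$. Every such replacement gives a nearest word.

In $x'$, a longest subsequence from $b_j^*\mu_j^*a_j^*$ that uses $\mu_j$ has length

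$$|u|_{b_j}+1+|v|_{a_j}=n+1-\mathrm{bal}_j(u).$$

Subsequences in $B_0$ have length at most $n$, and $\mathrm{lcs}(x',c^*)=n+1$. By Lemma 8, $\theta$ fails on $x'$ exactly when $\mathrm{bal}_j(u)=0$.

So the fixed formula $\theta\wedge(J\mathbin{\Box\!\!\to}\neg\theta)$ holds on $x$ exactly when $x$ encodes a run. Model checking its negation is undecidable. ∎

## 8. Further consequences

**Finding causes.** By enumerating sets of states and applying Theorem 1, one can compute all minimal sets that are causes on every execution exhibiting the effect.

**Lassos.** Section 4.3 shows that a flat formula that fails on some infinite word of $R$ fails on an ultimately periodic one. Causality on one given ultimately periodic execution, left open in [22], can be checked in polynomial time. The automaton of Lemma 7 has polynomial size, and in its product with the lasso the distance is the cost of a cheapest path to an accepting cycle of cost zero.

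**Finite-state descriptions.** On finite words, it is decidable whether a flat formula defines a regular language. By Section 4.2, its models and its non-models both form VASS languages. Regularity means that a regular language separates the two, and regular separability of VASS languages is decidable [15].
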